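\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\newcommand{\hh}{\widehat{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Av}{\mathbb{E}}

\begin{document}

\title{Regulators of elliptic curves and growth with the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Over a number field $K$ of degree $d$, we show that the regulator of an elliptic curve of rank $m\geq3$ is at least $c(K)(\pi/d)^m$ times a positive power of the height of the curve. For $d\leq3$, and for every $d$ if heights are taken relative to $K$, this gives a Northcott property with no upper bound on the rank. In the lower bound of Autissier, Hindry and Pazuki, we raise the exponent of the height from $(m-4)/3$ to $3m/5+O(1)$, and we lower the exponent of the degree from $m+2$ to at most $m/2+3$. These results are unconditional. Assuming Vojta's inequality for rational points over $\Q$, we obtain the optimal exponent $m$, uniformly over fields of given degree, and the Northcott property for all curves of positive rank over any number field.

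{\flushleft
\textbf{Keywords:} Elliptic curves, regulators, ranks, small points, Vojta's conjecture.\\
\textbf{Mathematics Subject Classification:} 11G05, 11G50, 14G40.}

\medskip

\noindent\textbf{R\'esum\'e.}
Nous minorons le r\'egulateur d'une courbe elliptique de rang au moins $3$ de fa\c{c}on uniforme en le rang, et nous am\'eliorons sa d\'ependance en la hauteur et en le degr\'e. Sous l'in\'egalit\'e de Vojta sur $\Q$, nous obtenons l'exposant optimal en tout rang.

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$ of degree $d$, and let $m$ be the rank of $E(K)$. We measure the size of $E$ by its $j$-invariant and its minimal discriminant, and we put
$$h=\max\{1,h(j_E),h(\Delta(E/K))\},\qquad \cR(E/K)=\frac{\Reg(E/K)}{(\Card E(K)_{tors})^2}.$$
Heights are absolute, with the normalizations of \cite{AHP}. With $h_0=\max\{1,h(j_E)\}$, Autissier, Hindry and Pazuki prove in \cite[Theorem 1.1]{AHP} that for $m\geq1$
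\begin{equation}\label{old}
\cR(E/K)\geq\frac{c^m}{m^m\,d^{m+2}(\log 3d)^2}\;h_0^{\frac{m-4}{3}}(\log 3h_0)^{\frac{2m+2}{3}}.
\end{equation}
They deduce a Northcott property in each fixed rank $m\geq4$, and ask whether $\Reg(E/K)\geq c(K)\,m$ always holds \cite[Question 7.1]{AHP}.

Letting the rank vary is a separate difficulty. Descent only gives $m\ll_K h$, and in that range the factor $m^m$ overwhelms (\ref{old}). It also overwhelms the bound $(c(K)h/m)^m$ which follows from Szpiro's conjecture by \cite{HiSi}, because $c(K)$ is small. Pazuki \cite{Paz22} obtains growth with the rank over global function fields of characteristic at least $5$. He notes that over number fields such growth would follow from the abc conjecture, the Birch and Swinnerton-Dyer conjecture and the generalized Riemann hypothesis taken together. Our main result is an unconditional bound of exponential type, like those known for regulators of number fields \cite{Fri}. Put
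$$\alpha=2m+4,\qquad \beta=\min\Big\{\frac{2m}{3}+2,\ \frac m2+3\Big\},\qquad \theta(m)=m-\frac{\alpha\beta}{\alpha+\beta}.$$

\begin{theorem}\label{main}
Let $K$ be a number field of degree $d$. There are $c_1,c_2,c_3>0$, depending only on $K$, such that every elliptic curve $E/K$ of rank $m\geq3$ satisfies
$$\cR(E/K)\ \geq\ c_1\Big(\frac{\pi}{d}\Big)^m\Big(1+c_2\frac hm\Big)^{\theta(m)}\ \geq\ c_3\Big(\frac{\pi}{d}\Big)^m h^{1/7}.$$
\end{theorem}

The regulator in the Birch and Swinnerton-Dyer formula is formed with heights relative to $K$, so it equals $d^m\Reg(E/K)$. Since $\pi>3$, and since there are finitely many curves over $K$ with bounded $h$, we get the following.

\begin{corollary}\label{north}
Over any number field $K$, there are only finitely many $K$-isomorphism classes of elliptic curves of rank at least $3$ for which $d^m\Reg(E/K)$ lies below a given bound. If $d\leq3$, the same holds for $\Reg(E/K)$, and Question 7.1 of \cite{AHP} has a positive answer for the curves of rank at least $3$.
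\end{corollary}

We also have a version with an absolute constant, to be compared with (\ref{old}).

\begin{theorem}\label{explicit}
There is an absolute constant $c>0$ such that every elliptic curve of rank $m\geq1$ over a number field $K$ of degree $d$ satisfies
$$\cR(E/K)\geq\frac{c^m}{m^m\,d^{\beta}(\log 3d)^6}\;h^{\theta(m)}.$$
The same holds with $h_0$ in place of $h$.
\end{theorem}

The exponents of $d$ and $h_0$ in (\ref{old}) are those one gets on replacing $\beta$ by the larger number $m+2$. Both are therefore improved in every rank:
$$\begin{array}{c|ccccccc}
m&1&2&3&4&5&6&m\to\infty\\ \hline
(m-4)/3&-1&-2/3&-1/3&0&1/3&2/3&m/3+O(1)\\
\theta(m)&-11/13&-6/17&1/7&16/25&33/29&18/11&3m/5+O(1)
\end{array}$$

One would like the exponent $m$, every positive rank, and every number field. We do not reach this unconditionally. We deduce it from the following case of Vojta's conjecture \cite{Voj}, which involves no boundary divisor and no field other than $\Q$.

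\medskip
\noindent\textbf{(V)} \emph{Let $V$ be a smooth projective variety over $\Q$ with canonical divisor $K_V$, let $\mathcal L$ be ample and let $\varepsilon>0$. Then $h_{K_V}(z)\leq\varepsilon h_{\mathcal L}(z)+O(1)$ for all $z\in V(\Q)$ outside a proper Zariski closed subset.}

\begin{theorem}\label{vojta}
Assume {\rm(V)}. For all $d\geq1$ and $A\geq1$ there is $c(d,A)>0$ such that every elliptic curve of rank $m\geq1$ over a number field $K$ of degree $d$ satisfies
$$\cR(E/K)\geq c(d,A)\Big(\frac{Ah}{m}\Big)^m.$$
Consequently $\Reg(E/K)\geq c(K,B)\,B^m h$ for every $B\geq1$, with $c(K,B)>0$. In particular, over every number field, the curves of positive rank and bounded regulator are finite in number, and Question 7.1 of \cite{AHP} has a positive answer.
\end{theorem}

\begin{rem}
According to \cite{Cond}, OpenAI has announced a proof of Vojta's truncated inequality, which contains (V) as the case of the zero divisor. We have not examined that proof, so we keep (V) as a hypothesis. It is used only in Section \ref{secV}. Theorem \ref{vojta} goes beyond the known consequence of Szpiro's conjecture in two ways: $A$ is arbitrarily large, and the constant depends on $K$ only through $d$. Unlike Theorem \ref{explicit}, it does not say how the constant depends on $d$. The exponent $m$ is the largest one can expect: fibres of rank $m$ in a non-isotrivial one-parameter family of generic rank $m$ have regulator $O(h^m)$.
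\end{rem}

As in \cite{AHP}, we bound the regulator by counting points of small height, and we distinguish two cases according to the exponents in the discriminant. For small exponents we use the averaging argument of Hindry--Silverman \cite{HiSi} and Petsche \cite{Pet}. For large exponents we replace David's estimate \cite{Dav} by two arguments from the theory of spherical codes: the polynomial method \cite{DGS} and an argument adapted from Balla \cite{Bal}. When the rank is comparable to $h$, we combine Silverman's pigeonhole argument at the bad places \cite{Sil81} with the repulsion between $p$-adically close points, which Helfgott and Venkatesh \cite{HeVe} used to count integral points. The proof of Theorem \ref{vojta} follows the idea of passing to fibre powers from \cite{CHM,Abr,Pac}, which Ih \cite{Ih} combined with Vojta's conjecture. It also uses the link between greatest common divisors and blow-ups \cite{Sil05}.

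Section \ref{secdef} fixes notation, and Section \ref{secgen} contains the general counting lemmas. Theorems \ref{explicit} and \ref{main} are proved in Section \ref{secNF}, and Theorem \ref{vojta} in Section \ref{secV}. Section \ref{secQ} lists what remains open.

\section{Definitions}\label{secdef}

Constants $c,C,\dots$ and implied constants are positive and, unless otherwise stated, absolute. We write $\mathbf e(t)=e^{2\pi it}$ and $\log^+t=\log\max\{1,t\}$.

\subsection{Heights and regulators}
The absolute values $|.|_v$ of $K$ extend the usual ones of $\Q$, and $n_v$ is the local degree. We set $h(x)=\frac1d\sum_v n_v\log^+|x|_v$ for $x\in K$, and $h(I)=\frac1d\log N_{K/\Q}(I)$ for a non-zero integral ideal $I$. The N\'eron-Tate height is $\hh(P)=\frac12\lim n^{-2}h(x([n]P))$. The regulator $\Reg(E/K)$ is the square of the covolume of $E(K)/E(K)_{tors}$ for the Euclidean norm
$$\|P\|^2=2\hh(P).$$
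For $H>0$, let $N(H)$ be the largest cardinality of a set $X\subset E(K)$ such that $\hh(P-Q)\leq H$ for all $P,Q\in X$.

We use two classical estimates for a fixed field $K$. The first is the bound
\begin{equation}\label{rank}
m\leq C_K\,h
\end{equation}
given by descent; see \cite[Corollary 1.3]{Paz15}, and recall that the Faltings height of $E/K$ is at most $Ch$. The second \cite[Lemma 4.5]{AHP} is that, for $T\geq1$,
\begin{equation}\label{omega}
\text{an ideal $I$ with $h(I)\leq T$ has $O_K(T/\log 3T)$ prime factors.}
\end{equation}

\subsection{Local heights}
For $P\neq O$ one has $\hh(P)=\frac1d\sum_v n_v\lambda_v(P)$, where the $\lambda_v$ are the N\'eron functions of \cite[Chapter VI]{Sil94}. Let
$$B_2(t)=\sum_{k\neq0}\frac{\mathbf e(kt)}{2\pi^2k^2},$$
so that $B_2(t)=t^2-t+\frac16$ on $[0,1]$. We need the following facts \cite[V.5, VI.3, VI.4]{Sil94}.

\begin{itemize}
\item[(L1)] Let $v$ be finite, and take a minimal equation at $v$, with discriminant $\Delta_v$. On the subgroup $E_0(K_v)$ of points with non-singular reduction,
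$$\lambda_v(P)=\tfrac12\log^+|x(P)|_v+\tfrac1{12}\log|\Delta_v|_v^{-1}.$$
The index of $E_0(K_v)$ is at most $\max\{4,\ord_v\Delta_v\}$, and at most $4$ if the reduction is additive. Moreover $\log|\Delta_v|_v^{-1}\geq\log^+|j_E|_v$, with equality if the reduction is not additive.

\item[(L2)] Let $v$ be finite. If $|j_E|_v\leq1$, then $\lambda_v\geq0$. If $|j_E|_v>1$, put $\nu_v=-\ord_v(j_E)$. Tate's uniformization over an extension of degree at most $2$ gives a homomorphism $r_v:E(K)\to\R/\Z$ with $2\nu_vr_v=0$ and
$$\lambda_v(P)\geq\tfrac12B_2(r_v(P))\log|j_E|_v.$$

\item[(L3)] Let $v$ be archimedean. Write $E(\overline{K}_v)=\mathbb C/(\Z+\tau\Z)$ with $\tau$ in the standard fundamental domain, and put $y=\operatorname{Im}\tau$, so that $2\pi y=\log^+|j_E|_v+O(1)$. Write points as $r_v\tau+s_v$ with $r_v,s_v\in\R/\Z$. Then $\lambda_v\geq\pi yB_2(r_v)-O(1)$. The Fourier series of $\lambda_v$ is (see also \cite{BaPe})
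$$\sum_{(k,l)\neq(0,0)}\frac{\mathbf e(kr_v+ls_v)}{q(k,l)},\qquad\text{where } q(k,l)=\frac{2\pi}{y}|k-l\tau|^2.$$
\end{itemize}

\section{Lower bounds for regulators by counting}\label{secgen}

\subsection{Blichfeldt and regulators}

The next lemma is a variant of \cite[Lemma 3.4]{AHP}. Keeping track of mean distances, and of the exact volume of the ball, is what produces the constant $\pi$.

\begin{lemma}\label{blich}
Let $m\geq1$ and $H>0$. There is a non-empty finite set $X\subset E(K)$ such that
\begin{equation}\label{sharp}
\cR(E/K)\geq\frac1{5m}\Big(\frac{2\pi eH}{m}\Big)^m\frac1{(\Card X)^2}
\end{equation}
and
\begin{equation}\label{mean}
\sum_{P,Q\in Y}\hh(P-Q)\leq H(\Card Y)^2\quad\text{for all }Y\subset X.
\end{equation}
Moreover
\begin{equation}\label{crude}
\cR(E/K)\geq\Big(\frac Hm\Big)^m\frac1{N(H)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_m$ be the volume of the unit ball of $\R^m$. By averaging over translates, we find a ball of radius $\sqrt H$ in $E(K)\otimes\R$, with centre $z$ say, whose inverse image $X$ in $E(K)$ satisfies $\Card X\geq v_mH^{m/2}\cR(E/K)^{-1/2}$. Stirling's formula gives $v_m^2\geq(2\pi e/m)^m/(5m)$, whence (\ref{sharp}). Inequality (\ref{mean}) follows from
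$$\sum_{P,Q\in Y}\|P-Q\|^2\leq2\Card Y\sum_{P\in Y}\|P-z\|^2.$$
Finally $\hh(P-Q)\leq2H$ on $X$, so $\Card X\leq N(2H)$. Replacing $H$ by $H/2$ and using $v_m^2\geq(4/m)^m$, we obtain (\ref{crude}).
\end{proof}

\subsection{Functions of positive type}

We say that a function on an abelian group $\Gamma$ is \emph{of positive type} if it is an absolutely convergent sum of unitary characters with non-negative coefficients. Such functions are stable under sums and products.

\begin{lemma}\label{codes}
Let $F:\Gamma\to\R$ be of positive type, with $F(0)\leq D$. Let $H>0$, and let $X\subset\Gamma$ be a set of $N\geq1$ elements with $F(P-Q)\leq H$ for all distinct $P,Q\in X$.
\begin{itemize}
\item[(a)] If $F-2H$ is of positive type, then $N\leq D/H$.
\end{itemize}
Suppose now that $F-\sum_{i=1}^Sa_i(\chi_i+\overline{\chi}_i)$ is of positive type, where the $\chi_i$ are characters, not necessarily distinct, and the $a_i\geq0$ have sum $W>0$.
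\begin{itemize}
\item[(b)] If $k$ is an integer with $1\leq k\leq S$ and $H\leq\frac We\sqrt{k/S}$, then $N\leq2\big(\frac{eD}{2W}\sqrt{S/k}\big)^{2k+1}$.
\item[(c)] If $4DS^2H^3\leq W^4$, then $N\leq3SD^2/W^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For a function $\phi$ on $\Gamma$, put $\Av\phi=N^{-2}\sum_{P,Q\in X}\phi(P-Q)$. For a character we have $\Av\chi=|N^{-1}\sum_P\chi(P)|^2$. Hence $\Av\phi\geq0$ whenever $\phi$ is of positive type.

(a) We have $2H\leq\Av F\leq H+D/N$.

\smallskip
For (b) and (c), note that $2W\leq D$ and that all the moments $M_j=\Av(F^j)$ are non-negative. Expand $F^{2k}$ and discard terms of positive type. This shows that $M_{2k}$ is at least the constant term of the Laurent polynomial $(\sum a_i(z_i+z_i^{-1}))^{2k}$. That constant term is the integral of $(\sum2a_i\cos2\pi u_i)^{2k}$ over $u\in[0,1]^S$. It is thus a convex symmetric function of the $a_i$, and is smallest when they all equal $W/S$. Keeping only the products in which $k$ different variables occur, we get
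\begin{equation}\label{moment}
M_{2k}\geq\Big(\frac WS\Big)^{2k}\binom Sk(2k)!\geq\Big(\frac{2W}{e}\sqrt{\frac kS}\Big)^{2k},
\end{equation}
since $\binom Sk\geq(S/k)^k$ and $(2k)!\geq(2k/e)^{2k}$.

(b) We may assume $H=\frac We\sqrt{k/S}$. Then $3H\leq D$ and $M_{2k}\geq(2H)^{2k}$. By H\"older's inequality, $M_{2k-2}\leq M_{2k}^{1-1/k}\leq M_{2k}/(2H)^2$. The polynomial
$$\Phi(t)=t^{2k-2}(t+2H)^2(t-H)=t^{2k+1}+3Ht^{2k}-4H^3t^{2k-2}$$
is non-positive for $t\leq H$. Therefore
$$\frac{2D^{2k+1}}N\geq\frac{\Phi(F(0))}{N}\geq\Av\,\Phi(F)\geq3HM_{2k}-4H^3M_{2k-2}\geq2HM_{2k}\geq(2H)^{2k+1}.$$

(c) The hypothesis implies $H\leq D$. The real matrix $(F(P-Q))_{P,Q\in X}$ is positive semidefinite, so it is the Gram matrix of vectors $u_P$. Put
$$b_{PQ}=\max\{0,-F(P-Q)\},\qquad \gamma_P=\sum_Qb_{PQ},\qquad \delta_P=\sum_Qb_{PQ}^2.$$
The vector $w=\sum_Qb_{PQ}u_Q$ satisfies $\langle u_P,w\rangle=-\delta_P$ and $\langle w,w\rangle\leq D\delta_P+H\gamma_P^2$. By the Cauchy--Schwarz inequality, $\delta_P^2\leq D^2\delta_P+DH\gamma_P^2$, and so
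$$\delta_P\leq D^2+\sqrt{DH}\,\gamma_P.$$
From $\Av F\geq0$ we get $\sum_P\gamma_P\leq ND+N^2H$. Separating the diagonal entries, the other positive entries and the negative entries, we find
$$N^2M_2\leq ND^2+N^2H^2+\sum_P\delta_P\leq3ND^2+2N^2D^{1/2}H^{3/2}\leq3ND^2+N^2W^2/S.$$
The first inequality in (\ref{moment}) gives $M_2\geq2W^2/S$, and (c) follows.
\end{proof}

\section{Regulators of elliptic curves over number fields}\label{secNF}

\subsection{Additive reduction}

We first dispose of the curves whose discriminant is much larger than their $j$-invariant.

\begin{lemma}\label{twist}
There are absolute constants $C_0>1$ and $c>0$ such that $\cR(E/K)\geq(ch/m)^m$ whenever $m\geq1$ and $h\geq C_0h_0$.
\end{lemma}

\begin{proof}
Here $h=h(\Delta(E/K))$. Let $P\in E(K)$ with $12P\neq O$. At each additive place $12P$ lies in $E_0(K_v)$. By (L1), these places contribute at least $(h-h_0)/12$ to $\hh(12P)$. By (L2) and (L3), the other places contribute at least $-Ch_0$. If $C_0$ is large enough, then $144\,\hh(P)\geq h/24$. Hence $N(h/4000)\leq144$, and (\ref{crude}) applies.
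\end{proof}

\subsection{Small points and fixed rank}

Put $\ell=\log3d$.

\begin{proposition}\label{count}
There are absolute constants $\eta,C>0$ with the following property. Assume $h\leq C_0h_0$, and let $1\leq\sigma\leq h^{1/2}$. Let $S$ be the number of places of $K$ which are archimedean or satisfy $\nu_v>\sigma$. Then $S\leq3dh/\sigma$, and at least one of the following holds.
\begin{itemize}
\item[(I)] $N(\eta h/\sigma^2)\leq C\ell\sigma^2$.
\item[(II)] $N(\eta hS^{-2/3}\ell^{-1/3})\leq C\ell^2S$, and $N(\eta h\sqrt{k/S})\leq(C\ell^2S/k)^{k+1/2}$ for $k=1,\dots,S$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $I$ be the product of the prime ideals with $\nu_v>\sigma$. Then
\begin{equation}\label{ideal}
h(I)\leq h(j_E)/\sigma\leq h/\sigma,
\end{equation}
so $S\leq d+dh/(\sigma\log2)\leq3dh/\sigma$. Let $0<\eta<1$, to be fixed below, and put $\varepsilon=\eta/(3d)$. All the arguments of $N$ in (I) and (II) are at least $\varepsilon$.

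We smooth the archimedean N\'eron functions by the heat kernel, following Elkies (see \cite{BaPe}). With the notation of (L3), put
$$\lambda_v^\varepsilon=\sum_{(k,l)\neq(0,0)}\frac{e^{-\varepsilon q(k,l)}}{q(k,l)}\,\mathbf e(kr_v+ls_v).$$
For $u>0$, the function $g_u=\sum_{\Z^2}e^{-uq(k,l)}\mathbf e(kr_v+ls_v)$ is non-negative by Poisson summation. Comparing Fourier coefficients gives $\lambda_v-\lambda_v^\varepsilon=\int_0^\varepsilon(g_u-1)\,du$ almost everywhere. By continuity, $\lambda_v^\varepsilon\leq\lambda_v+\varepsilon$ away from $O$.

As $\tau$ is reduced, $q(k,l)\geq\pi(k^2/y+l^2y)$. The terms of $\lambda_v^\varepsilon(O)$ with $l=0$ therefore contribute $O(y)$, and those with a given $l\neq0$ contribute $O(e^{-\varepsilon l^2}/|l|)$. Hence $\lambda_v^\varepsilon(O)\ll y+\log(3/\varepsilon)$. The coefficient of $\mathbf e(\pm r_v)$ in $\lambda_v^\varepsilon$ is $\frac{y}{2\pi}e^{-2\pi\varepsilon/y}\gg y$.

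Put $t_v=\frac{n_v}d\log^+|j_E|_v$ for finite $v$, and $t_v=\frac{n_v}d\max\{1,\log^+|j_E|_v\}$ for archimedean $v$. Then $h_0\leq\sum_vt_v\leq2h_0$. Consider the real function
$$F=\sum_{v\nmid\infty,\ |j_E|_v>1}\frac{t_v}2B_2(r_v)+\sum_{v\mid\infty}\frac{n_v}d\lambda_v^\varepsilon$$
on $E(K)$. It is of positive type. By (L2) and the estimates above,
$$F(P)\leq\hh(P)+\varepsilon\quad(P\neq O),\qquad F(O)\leq D:=C'h\ell\log(3/\eta),$$
with $C'$ absolute. So if $H\geq\varepsilon$, we may bound $N(H)$ by applying Lemma \ref{codes} with $2H$ in place of $H$.

\emph{First case:} the finite places with $1\leq\nu_v\leq\sigma$ satisfy $\sum t_v\geq h_0/2$. In the Fourier series of $\frac12B_2(r_v)$, the characters whose index is divisible by $2\nu_v$ are trivial on $E(K)$, and their coefficients add up to $1/(48\nu_v^2)$. Thus $F-h_0/(96\sigma^2)$ is of positive type. For $\eta$ small enough, Lemma \ref{codes}(a) gives (I).

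\emph{Second case:} the $S$ places of the statement satisfy $\sum t_v\geq h_0/2$. For each of them, the series defining $F$ contains $a_v(\mathbf e(r_v)+\mathbf e(-r_v))$ with $a_v\gg t_v$. So $W=\sum a_v\gg h$, with an implied constant independent of $\eta$. The conditions in Lemma \ref{codes}(b) and (c) read
$$2\eta h\leq W/e\qquad\text{and}\qquad32\,C'\eta^3\log(3/\eta)\,h^4\leq W^4.$$
Both hold for a small enough absolute $\eta$. Once $\eta$ is fixed we have $D/W\ll\ell$, which gives (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Note that $|\theta(m)|\leq m$. By Lemma \ref{twist}, we may assume $h\leq C_0h_0$, and then the two assertions are equivalent. Apply Proposition \ref{count} with $\sigma=h^{\beta/(\alpha+\beta)}$. This is allowed since $\beta\leq\alpha$, and
$$\sigma^\alpha=(h/\sigma)^\beta=h^{m-\theta(m)}.$$
In case (I), inequality (\ref{crude}) gives $\cR(E/K)\gg(\eta h/m)^m\sigma^{-\alpha}\ell^{-2}$, which suffices.

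In case (II), use the first estimate if $m\leq6$, and the second one with $k=1$ if $m>6$. Inequality (\ref{crude}) gives respectively
$$\cR(E/K)\gg\Big(\frac{\eta h}m\Big)^mS^{-\frac{2m}3-2}\ell^{-\frac m3-4},\qquad\cR(E/K)\gg\Big(\frac{\eta h}m\Big)^mS^{-\frac m2-3}\ell^{-6}.$$
In both ranges $\cR(E/K)\gg(\eta h/m)^mS^{-\beta}\ell^{-6}$. We conclude with $S\leq3dh/\sigma$ and $\beta\leq3m$.
\end{proof}

\subsection{Unbounded ranks and finiteness}

In this subsection, all constants may depend on $K$. The first step treats ranks which are small compared with $h$.

\begin{proposition}\label{middle}
If $3\leq m\leq h$, then $\cR(E/K)\geq c_4^m(h/m)^{\theta(m)}$ with $c_4=c_4(K)>0$.
\end{proposition}

\begin{proof}
By Theorem \ref{explicit} and Lemma \ref{twist}, we may assume $m>6$ and $h\leq C_0h_0$. Put $x=h/m\geq1$, and apply Proposition \ref{count} with $\sigma=x^{\beta/(\alpha+\beta)}$. In case (I), inequality (\ref{crude}) gives $\cR(E/K)\gg(\eta x)^m\sigma^{-\alpha}=\eta^mx^{\theta(m)}$.

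Suppose that (II) holds. As $h/\sigma\geq h^{1/2}$, the estimates (\ref{omega}) and (\ref{ideal}) give $S\ll h/(\sigma\log3h)$. Take $k=\min\{S,\lceil m/\log3h\rceil\}$. Then $S/k\ll x/\sigma$. So $H=\eta h\sqrt{k/S}$ satisfies $H\gg h(x/\sigma)^{-1/2}$ and
$$N(H)\leq(Cx/\sigma)^{3/2}(Ch)^{k-1}\leq C_1^m(x/\sigma)^{3/2},$$
where we used $k-1\leq m/\log3h$. By (\ref{crude}), $\cR(E/K)\geq c^mx^m(x/\sigma)^{-\beta}=c^mx^{\theta(m)}$.
\end{proof}

The second step counts points whose height may be a large multiple of $h$.

\begin{proposition}\label{padic}
Let $H>0$, and let $X\subset E(K)$ be a finite set satisfying {\rm(\ref{mean})}. Then
$$\Card X\leq(H+1)\exp\Big(d\max\Big\{0,H-\frac h{24}\Big\}+O_K\Big(\frac h{\log3h}\Big)\Big).$$
\end{proposition}

\begin{proof}
Fix a finite place $v_0$, depending only on $K$, with $K_{v_0}=\Q_p$. For an integer $k\geq1$, let $E_k$ be the subgroup of $E_0(\Q_p)$ consisting of $O$ and the points with $|x(P)|_{v_0}\geq p^{2k}$ on a minimal equation. Its index in $E_0(\Q_p)$ is at most $(2p+1)p^{k-1}$. By (L1), its index in $E(\Q_p)$ is $O(hp^k)$.

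We partition $X$ into classes according to the following data:
\begin{itemize}
\item the coset modulo $E_k$;
\item the coset modulo $E_0(K_v)$, for each additive place $v\neq v_0$;
\item the interval $[\frac i{12},\frac{i+1}{12})$ containing $r_v(P)$, for each archimedean or multiplicative place $v\neq v_0$.
\end{itemize}
By (\ref{omega}), there are at most $p^k\exp(O(h/\log3h))$ classes.

Let $P\neq Q$ lie in the same class. We have $B_2(t)\geq\frac1{12}$ for $|t|\leq\frac1{12}$. So (L1), (L2) and (L3) give
$$\lambda_v(P-Q)\geq\tfrac1{24}\log|\Delta_v|_v^{-1}\quad(v\nmid\infty),\qquad\lambda_v(P-Q)\geq\tfrac1{24}\log^+|j_E|_v-O(1)\quad(v\mid\infty),$$
with an additional term $k\log p$ at $v_0$. Summing over all places,
$$\hh(P-Q)\geq\frac h{24}+\frac{k\log p}d-C.$$
Choose the least $k\geq1$ for which the right-hand side is at least $H+1$. Then $p^k\ll\exp(d\max\{0,H-h/24\})$. By (\ref{mean}), a class with $n$ elements satisfies $n(n-1)(H+1)\leq n^2H$, that is, $n\leq H+1$.
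\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $m/\alpha$ and $m/\beta$ increase with $m$. Hence so does $\theta(m)/m=1-(m/\alpha+m/\beta)^{-1}$, and
$$m/21\leq\theta(m)\leq m\qquad(m\geq3).$$
Put $\Lambda=\max\{1,\pi/(dc_4)\}^{21}$. We shall take $c_2\leq1/(2\Lambda)$.

\emph{First case:} $h/m\geq2\Lambda$. Then $h/m\geq\Lambda(1+c_2h/m)$, and Proposition \ref{middle} gives
$$\cR(E/K)\geq c_4^m\Lambda^{m/21}\Big(1+c_2\frac hm\Big)^{\theta(m)}\geq\Big(\frac\pi d\Big)^m\Big(1+c_2\frac hm\Big)^{\theta(m)}.$$

\emph{Second case:} $h/m<2\Lambda$. By (\ref{rank}), we have $h/(2\Lambda)<m\leq C_Kh$. Apply (\ref{sharp}) and Proposition \ref{padic} with $H=m/(2d)$. Factors polynomial in $m$ are absorbed by the error term, and we get
\begin{align*}
\cR(E/K)&\geq\Big(\frac{\pi e}d\Big)^m\exp\Big(-\max\Big\{0,m-\frac{dh}{12}\Big\}-O\Big(\frac h{\log3h}\Big)\Big)\\
&=\Big(\frac\pi d\Big)^m\exp\Big(\min\Big\{m,\frac{dh}{12}\Big\}-O\Big(\frac h{\log3h}\Big)\Big).
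\end{align*}
Take $c_2=\min\{1/(4\Lambda),1/24\}$. The minimum in the exponential is at least $2c_2h$, so $\cR(E/K)\gg(\pi/d)^me^{c_2h}$. Since $e^{c_2h}\geq(1+c_2h/m)^{\theta(m)}$, the first inequality of the theorem follows.

For the second inequality, note that $(1+c_2h/m)^m$ increases with $m$. Hence $(1+c_2h/m)^{\theta(m)}\geq(1+c_2h/m)^{m/21}\geq(1+c_2h/3)^{1/7}$.
\end{proof}

\section{Vojta and regulators}\label{secV}

We will combine (\ref{crude}) with the following uniform bound.

\begin{proposition}\label{uniform}
Assume {\rm(V)}. For all $d\geq1$ and $A\geq1$ there is $C(d,A)$ such that every elliptic curve over a number field $K$ of degree $d$ satisfies
$$\Card\{P\in E(K)\mid\hh(P)\leq Ah\}\leq C(d,A).$$
\end{proposition}

\begin{proof}
Suppose that this cardinality tends to infinity along a sequence $E_n/K_n$ with $[K_n:\Q]=d$, and write $h_n$ for the corresponding value of $h$. We shall construct a variety over $\Q$ on which (V) fails.

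\smallskip
\emph{Step 1: coordinates of small height.} In this step the implied constants depend only on $d$ and $A$, and we often omit the index $n$. Take a short Weierstrass equation of $E$ over $K$. Let $X_n$ be the set of points $12P$ with $P\in E(K)$ and $\hh(P)\leq Ah$, from which we remove $O$ and the points with $xy=0$. Then $\Card X_n\to\infty$.

Choose $P_0=(x_0,y_0)\in X_n$. There is a unique change of variables $(x,y)\mapsto(u^2x,u^3y)$ after which $x_0=y_0$, and it is defined over $K$. Write the resulting equation as
$$y^2=(x-e_1)(x-e_2)(x-e_3),\qquad e_1+e_2+e_3=0,\quad e_1\neq0.$$
Over $\overline\Q$, the curve has a short equation with coefficients of height $O(h_0)$. On that equation $h(x(P))=2\hh(P)+O(h_0)$, by \cite{Zim}. Our equation is obtained from that one by the same normalization. Hence the $e_k$ and the coordinates of all points of $X_n$ have height $O(h)$. By Northcott's theorem, $h_n\to\infty$.

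Let $L_n$ be the field generated over $\Q$ by all conjugates of these numbers. It is Galois, of degree at most $(6d)!$. So $O(1)$ of the generators suffice, and some linear combination $\zeta$ of them with bounded integer coefficients is a primitive element. Then $h(\zeta)\ll h$. Passing to a subsequence, we identify all the groups $\mathrm{Gal}(L_n/\Q)$ with one finite group $G$.

\smallskip
\emph{Step 2: the variety.} Fix a non-principal ultrafilter on the indices; ``almost all $n$'' refers to it. The group $G$ acts on the ultraproduct ${}^*L$ of the $L_n$, and the fixed field is the ultrapower ${}^*\Q$. We regard $\zeta$, $e_k$ and $x_0$ as elements of ${}^*L$. Take the non-zero elements among
$$\zeta,\quad\zeta-\gamma\zeta\ \ (\gamma\in G),\quad e_k,\quad e_k-e_l,\quad x_0,$$
and let $\cU$ be the finite set consisting of their $G$-conjugates and the inverses of these. By Step 1 there is a constant $C_1$ such that
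\begin{equation}\label{base}
\Card G\sum_{u=(u_n)\in\cU}h(u_n)\leq C_1h_n
\end{equation}
for almost all $n$. Now fix an integer $g>24(C_1+1)$.

The ultraproduct of the $X_n$ is uncountable. Indeed, given sequences $P^{(1)},P^{(2)},\dots$, one can choose $P_n\in X_n$ different from $P_n^{(i)}$ for all $i<\Card X_n$. On the other hand, the algebraic closure of a countable field is countable. So the ultraproduct contains points $(x_i,y_i)$, $1\leq i\leq g$, such that $x_1,\dots,x_g$ are algebraically independent over $\Q(\cU)$. Let $M\subset{}^*L$ be the field generated by $\cU$ and the conjugates of these $x_i$ and $y_i$. Then $M$ is Galois over $M^G\subset{}^*\Q$, with group $G$. Put $\xi_i=e_1/x_i$ for $0\leq i\leq g$.

Choose a projective model $V_0$ of $M$ over $\Q$ on which $G$ acts, and on which the elements of $\cU$ and the maps
$$(1:\xi_0:\dots:\xi_g),\qquad(\xi_0:\dots:\xi_g)$$
define morphisms to projective spaces. Let $V$ be a resolution of singularities of $V_0/G$, and let $f:V'\to V$ be the normalization of $V$ in $M$. Then $V'$ maps to $V_0$.

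The inclusion $M\subset{}^*L$ gives points $z_n'\in V'(L_n)$ for almost all $n$, with $z_n=f(z'_n)\in V(\Q)$. Each $u=(u_n)\in M$ satisfies $u(z_n')=u_n$ for almost all $n$. In particular, any given proper closed subset is avoided by almost all of these points. The variety $V$ is geometrically irreducible, because it is smooth and connected and has a rational point.

From now on, inequalities between heights are meant for almost all $n$, and $O(1)$ is independent of $n$. Let $\mathcal L$ be very ample on $V$. The corresponding coordinates are fixed rational functions of the generators of $M$, so $h_{\mathcal L}(z_n)=O(h_n)$. Applying (V) with $\varepsilon$ small enough, we get $h_{K_V}(z_n)\leq h_n+O(1)$.

Let $B$ be the reduced divisor on $V$ which is the image of the poles of the elements of $\cU$. Since $\cU$ is $G$-stable, every prime divisor above $B$ is such a pole. Hence $f^*B\leq\Card G\sum_{u\in\cU}(u)_\infty$, and (\ref{base}) gives $h_B(z_n)\leq C_1h_n+O(1)$. Thus
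\begin{equation}\label{upper}
h_{K_V+B}(z_n)\leq(C_1+1)h_n+O(1).
\end{equation}

\smallskip
\emph{Step 3: a differential form.} Choose a transcendence basis $u_1,\dots,u_r\in\cU$ of $\Q(\cU)$. Complete $u_1,\dots,u_r,x_1,\dots,x_g$ to a transcendence basis of $M$ by adding some conjugates $x_{g+1},\dots,x_s$ of $x_1,\dots,x_g$. For $1\leq i\leq s$ we have a relation
$$y_i^2=(x_i-e_{i1})(x_i-e_{i2})(x_i-e_{i3})$$
in $M$. Here $(e_{i1},e_{i2},e_{i3})$ is a conjugate of $(e_1,e_2,e_3)$, and is equal to it when $i\leq g$. Consider the non-zero form of top degree
$$\Omega=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_r}{u_r}\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_s}{y_s}.$$
It depends on $dx_i/y_i$ only modulo the span of the differentials of elements of $\Q(\cU)$. We view $\Omega$ as a rational section of $f^*\mathcal O(K_V+B)$, and we estimate its order along a prime divisor of $V'$, with valuation $w$.

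Suppose that $w$ does not lie above $B$. Then the elements of $\cU$ are units at $w$. As the $\zeta-\gamma\zeta$ with $\gamma\neq1$ are units, $f$ is unramified at $w$. Each of our cubics is smooth and proper over the ring $\Q[\cU]$, and $dx/y$ is a regular relative differential on it. The point $(x_i,y_i)$ extends to the valuation ring of $w$. Hence $\ord_w\Omega\geq0$.

Suppose that $w$ lies above $B$. Since we are in characteristic zero, the sections of $f^*\mathcal O(K_V+B)$ at the generic point of this divisor are the top forms on $V'$ with at most a simple pole. They include every top exterior product of logarithmic differentials. In $\Omega$ we may replace $dx_i/y_i$ by
$$\frac{x_i-e_{ik}}{y_i}\;d\log(x_i-e_{ik}),$$
and we choose $k$ so that $w(x_i-e_{ik})$ is maximal. Then
$$2w\Big(\frac{x_i-e_{ik}}{y_i}\Big)\geq-\min_lw(x_i-e_{il})\geq-\min\{w(x_i),w(e_{i1}),w(e_{i2})\},$$
because $x_i$, $e_{i1}$ and $e_{i2}$ are $\Q$-linear combinations of the three elements $x_i-e_{il}$. Therefore
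\begin{equation}\label{order}
\ord_w\Omega^{\otimes2}\geq-\sum_{i=1}^s\min\{w(x_i),w(e_{i1}),w(e_{i2})\}.
\end{equation}
As $V'$ is normal, it follows that
$$\psi_k=e_k^{\,g}\prod_{i>g}e_{i1}\cdot\Omega^{\otimes2}\qquad(k=1,2)$$
are global sections of $f^*\mathcal O(2K_V+2B)$, with $\psi_1\neq0$. Their ratio is $(e_2/e_1)^g$, so
\begin{equation}\label{first}
g\,h(e_1:e_2)\leq2h_{K_V+B}(z_n)+O(1).
\end{equation}

Let $T$ be the divisor on $V'$ whose order at $w$ is $\max\{0,\min_{0\leq i\leq g}w(\xi_i)\}$. It is the difference of the pull-backs of hyperplane classes under the two morphisms displayed in Step 2. So it is a Cartier divisor, and we may take
$$h_T=h(1:\xi_0:\dots:\xi_g)-h(\xi_0:\dots:\xi_g).$$
It is supported above $B$, since $\xi_0$ is a unit elsewhere. Above $B$, inequality (\ref{order}) gives $\ord_w\psi_1\geq\sum_{i=1}^g\max\{0,w(\xi_i)\}$. Hence $\operatorname{div}\psi_1\geq gT$, and
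\begin{equation}\label{second}
g\,h_T(z'_n)\leq2h_{K_V+B}(z_n)+O(1).
\end{equation}

\smallskip
\emph{Step 4: comparison with $h$.} The invariant $j_E$ is a rational function of degree $6$ of $(e_1:e_2)$, so
\begin{equation}\label{jpart}
h(j_E)\leq6h(e_1:e_2)+O(1).
\end{equation}
For a finite place $v$ of $K$, put $\mu_v=|\Delta_v|_v\max\{1,|j_E|_v\}$. By (L1), $\mu_v=1$ unless the reduction is additive. If $v\mid6$, choose an integral equation $y^2=x^3+ax+b$ at $v$ with $\ord_va<4$ or $\ord_vb<6$. Then $\mu_v\geq\max\{|48a|_v^3,|864b|_v^2\}\gg1$.

Now let $v\nmid6$ be additive. The $\xi_i$ do not depend on the choice of short equation, so we compute them on one which is minimal at $v$. There $|e_1|^6\leq\max\{|a|_v^3,|b|_v^2\}=\mu_v$ at every place above $v$. The points of $X_n$ lie in $12E(K)\subset E_0(K_v)$, so $|x_i|_v\geq1$. Hence $\max_i|\xi_i|^6\leq\mu_v$.

The local terms of $h_T$ are the non-negative numbers $\log^+(1/\max_i|\xi_i|)$. We conclude that
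$$6h_T(z_n')\geq\frac1d\sum_{v\nmid6\infty}n_v\log\mu_v^{-1}\geq h(\Delta(E/K))-h(j_E)-O(1).$$
With (\ref{jpart}), this gives $h_n\leq6h_T(z_n')+6h(e_1:e_2)+O(1)$. By (\ref{first}), (\ref{second}) and (\ref{upper}),
$$g\,h_n\leq24\,h_{K_V+B}(z_n)+O(1)\leq24(C_1+1)h_n+O(1).$$
Since $h_n\to\infty$, this contradicts the choice of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vojta}]
Translating a set by one of its points, we get $N(Ah)\leq C(d,A)$ from Proposition \ref{uniform}. The first assertion then follows from (\ref{crude}). For the second, assume $C_K\geq1$ in (\ref{rank}) and take $A=eBC_K$. The function $t\mapsto(eC_Kh/t)^t$ increases on $[1,C_Kh]$. Hence
$$(Ah/m)^m=B^m(eC_Kh/m)^m\geq B^mh.$$
The last two assertions follow on taking $B=2$.
\end{proof}

\section{Questions}\label{secQ}

\subsection{Small ranks and large degrees}

Without (V), our finiteness statement for $\Reg(E/K)$ leaves out the ranks $1$ and $2$, as well as unbounded ranks over fields of degree at least $4$.

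\begin{ques}
Can one replace $\pi$ by an arbitrarily large number in Theorem \ref{main}, without using (V)?
\end{ques}

By Proposition \ref{middle}, it would suffice to sharpen (\ref{rank}) to $m=o(h)$.

\subsection{The factor $m^m$}

\begin{ques}
Does (V) imply $\Reg(E/K)\geq(c(K)h)^m$ for all $E/K$?
\end{ques}

By Theorem \ref{vojta}, the answer is yes if ranks over $K$ are bounded. In general it would follow from a bound $C(d,A)\leq e^{O_d(A)}$ in Proposition \ref{uniform}, but our argument gives no control on this constant.

\end{document}
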